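\documentclass[aps,prd,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Maximal Axion Power Absorbed by a Quantum Hall Sample in a Resonant Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest power that dark matter axions can deposit in a quantum Hall sample, or any other passive absorber, coupled to the fundamental TM mode of a metallic cavity. The cavity is uniform along the magnetic field $B_t$. Its cross section is arbitrary and may contain rods, partitions and wires. For volume $V$, surface resistance $R_s$ and length $L\ge 3R/2$, where $R=j/m_a$ and $j\simeq2.405$ is the first zero of $J_0$, we show that
$P\le g_{a\gamma\gamma}^2\rho_dB_t^2V/[2jm_aR_s(1+R/L)]$.
Equality holds only for critically coupled circular tubes. The result follows from a new isoperimetric inequality between the form factor and the quality factor, which we prove. The inequality also shows that no long cavity of this class scans more than $6/5$ times as fast as circular tubes of equal volume. A Corbino ring fed by a probe can absorb the maximal power even when its area is only $10^{-5}\,\mathrm{cm}^2$. As an example, take $V=40$ liters, $B_t=15$\,T, $m_a=10^{-5}$\,eV, copper walls and an assumed thermal conductance of $10^{-18}$\,W/K. The temperature then rises within one second by $0.09\,\mathrm{mK}\,(g_{a\gamma\gamma}/10^{-15}\,\mathrm{GeV}^{-1})^2$. This is about $100$ times the value given by the formula of the original quantum Hall proposal for the same wall material.
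\end{abstract}

\maketitle

\section{introduction}

The axion \cite{axion} was introduced to solve the strong CP problem and may also make up the dark matter. In a strong magnetic field it converts into microwaves, which can be accumulated in a resonant cavity \cite{sikivie}. The search is difficult for masses $m_a\gtrsim10^{-5}$\,eV, because a simple cavity shrinks with the wavelength.

Iwazaki \cite{iwa25} has proposed to detect these microwaves through the heating of a small quantum Hall sample placed between two metal slabs. He estimated the absorbed power from the field of the empty cavity, assuming that the sample absorbs all of the entering flux. His later paper \cite{iwa26} includes the damping of the cavity by the sample. It finds that a dissipative sample of area $10\,\mathrm{cm}^2$ acts like an ordinary antenna, and proposes to measure the Hall current instead. Neither paper determines how much power is available when the sample and the cavity are both optimized.

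The general limits on haloscopes do not answer this question either. The sum rule $\int P\,dm_a\le(\pi/2)g_{a\gamma\gamma}^2\rho_dB_t^2V$ of Refs.~\cite{lasenby,chaudhuri21} restricts the area of a resonance but not its height. The Bode--Fano limit of Ref.~\cite{chaudhuri19} takes the loss rate as an input. In practice, the form factor and the quality factor are computed shape by shape, for multiple cells \cite{jeong}, wire arrays \cite{lawson}, hexagonal coaxial cavities \cite{garcia} or arrays of tubes \cite{admx}.

In this paper, we solve the optimization over all cross sections. We consider an empty metallic cavity which is uniform along the field $B_t$ and is excited in its fundamental TM mode. When its length satisfies $L\ge3R/2$, with $R=j/m_a$, the power delivered to a passive absorber obeys
\begin{eqnarray}
\label{main}
P\le P_{\max}&=&\frac{g_{a\gamma\gamma}^2\rho_dB_t^2V}{2j\,m_aR_s}\,\frac{L}{L+R}\nonumber\\
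&\simeq&9.8\times10^{-23}\,\mathrm{W}\,\frac{L}{L+R}
\Big(\frac{g_{a\gamma\gamma}}{10^{-15}\,\mathrm{GeV}^{-1}}\Big)^2
\Big(\frac{B_t}{15\,\mathrm{T}}\Big)^2
\Big(\frac{V}{40\,\mathrm{liters}}\Big)\nonumber\\
&&\times\Big(\frac{10^{-5}\,\mathrm{eV}}{m_a}\Big)
\Big(\frac{2\,\mathrm{m}\Omega}{R_s}\Big)
\Big(\frac{\rho_d}{0.3\,\mathrm{GeV\,cm^{-3}}}\Big).
\end{eqnarray}
Here $j\simeq2.4048$ is the first zero of the Bessel function $J_0$, $R_s$ is the surface resistance of the walls, and $\rho_d$ is the dark matter density. The maximum is attained by circular tubes of radius $R$ and by no other cross section. In long cavities it exceeds the best value for parallel slabs by the factor $\pi/j\simeq1.31$.

The difficulty is that the two factors in the power compete. A slab, for instance, has a larger form factor than a tube but a smaller quality factor. Our main step is an inequality which says how much of the quality factor must be given up for any gain in the form factor. To our knowledge this inequality is new.

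We first derive the energy balance in the cavity. We then prove the inequality, together with an estimate of Bessel functions on which it rests. Finally, we show how a very small quantum Hall sample can absorb $P_{\max}$, and we estimate its temperature increase. We use Heaviside--Lorentz units with $\hbar=c=k_B=1$, so that resistance is measured in units of $377\,\Omega$.

\section{axion dark matter in metallic cavity}
\label{cavity}

We take $a(t)=a_0\cos(m_at)$ with $\rho_d=m_a^2a_0^2/2$, and a uniform field $B_t$ in the $z$ direction. The fields oscillating as $e^{-im_at}$ satisfy
\begin{equation}
\nabla\times\vec E=im_a\vec H,\qquad
\nabla\times\vec H=-im_a(\vec E+E_a\hat z)+\vec J,\qquad
E_a=g_{a\gamma\gamma}a_0B_t,
\end{equation}
where $\vec J$ is the current in the absorber. Thus $\vec{\mathcal E}=\vec E+E_a\hat z$ and $\vec H$ obey the ordinary Maxwell equations. On a wall with normal $\vec n$ pointing into the metal, the surface current is $\vec K=\vec H\times\vec n$. The tangential part of $\vec E$ is $Z_s\vec K$, with $\mathrm{Re}\,Z_s=R_s$.

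Poynting's theorem for $\vec{\mathcal E}$ and $\vec H$ reads $\mathrm{Re}\oint\vec{\mathcal E}\cdot\vec K^*dS+\mathrm{Re}\int\vec{\mathcal E}\cdot\vec J^*dV=0$. The absorbed power $P=\frac12\mathrm{Re}\int\vec E\cdot\vec J^*dV$ is therefore
\begin{equation}
\label{balance}
P=-\frac{E_a}{2}\,\mathrm{Re}\oint K_z\,dS-\frac{R_s}{2}\oint|\vec K|^2dS-\frac{E_a}{2}\,\mathrm{Re}\int J_z\,dV .
\end{equation}
The last term is the work done by the axion directly on the absorber. It vanishes for an electron layer perpendicular to $B_t$. For a tilted layer of area $S$ and sheet conductivity $\sigma_{2D}$, it is smaller than the first term at resonance by a factor of order $|\sigma_{2D}|S/(\text{wall area})$. We drop it. No other property of the absorber enters. In particular, $P$ includes any power drawn by a circuit that measures the Hall current.

Maximizing Eq.~(\ref{balance}) with respect to $\vec K$ at each point, we find for a cavity of any shape
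\begin{equation}
\label{area}
P\le\frac{E_a^2A}{8R_s},\qquad A=\oint(1-n_z^2)\,dS .
\end{equation}
This way of comparing a linear work with a quadratic loss is known in optics \cite{miller}. The corresponding equivalent circuit for two plates appears in Ref.~\cite{chaudhuri21}.

Equation (\ref{area}) already restricts the estimate of Ref.~\cite{iwa25}. With skin depth $\delta_e$ and $R_s=m_a\delta_e/2$, that estimate is
\begin{equation}
\label{old}
P_{ra}=0.46\,\frac{SE_a^2}{(m_a\delta_e)^2}=0.115\,\frac{SE_a^2}{R_s^2}.
\end{equation}
It is compatible with energy conservation only if $S\le1.09R_sA$. The values used there are $S=0.01\,\mathrm{cm}^2$ and $R_s=7.1\times10^{-7}$. They require $A\ge1.3\,\mathrm{m}^2$, that is, a volume of at least $40$ liters between the slabs. We will use this volume in our example.

Equation (\ref{area}) leaves open whether the power can be raised indefinitely by packing more metal surface into a given volume. To decide this, we consider a cavity with cross section $\Omega$, length $L$ and volume $V=L|\Omega|$. We make the usual single mode approximation: the resonance is well separated from modes of other frequencies, and the absorber damps the mode without changing its shape. The fundamental TM mode has $|\mathcal E_z|=\lambda u(x,y)$, where
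\begin{equation}
\label{mode}
-\nabla^2u=\omega^2u,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The bounded region $\Omega$ may have any finite number of holes. It may also consist of several cells with the same frequency and independent amplitudes and phases. We assume that its boundary is smooth, so that corners are rounded. We write $q=|\nabla u|$ and define the form factor and the geometry factor by
\begin{equation}
F=\frac{(\int u)^2}{|\Omega|\int u^2}\le1,\qquad
\Gamma=\frac{\omega^3\int u^2}{\oint q^2}.
\end{equation}
From here on, $\int$ and $\oint$ without a measure denote integrals over $\Omega$ and $\partial\Omega$.

We have $|\vec K|=\lambda q/\omega$, $\oint q=\omega^2\int u$ and $\int q^2=\omega^2\int u^2$. Including the loss in the two end plates, Eq.~(\ref{balance}) gives
\begin{equation}
\label{lambda}
P\le\lambda\,\frac{E_a\omega L}{2}\int u-\lambda^2\,\frac{R_s}{2}\Big(\frac{\omega L}{\Gamma}+2\Big)\int u^2 .
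\end{equation}
Equality holds when all wall currents are in phase with the drive, as they are at resonance, $\omega=m_a$. The maximum over $\lambda$ is
\begin{equation}
\label{P0}
P_0=\frac{g_{a\gamma\gamma}^2\rho_dB_t^2V}{4m_a}\,FQ_0,\qquad
\frac1{Q_0}=R_s\Big(\frac1\Gamma+\frac2{\omega L}\Big).
\end{equation}
Let $\beta$ be the ratio of $P$ to the wall loss. Then Eq.~(\ref{lambda}) gives $P=4\beta P_0/(1+\beta)^2$ at resonance. This is the peak of the familiar curve
\begin{equation}
\label{lorentz}
P=\frac{4\beta P_0}{(1+\beta)^2+4Q_0^2(m_a-\omega)^2/\omega^2}.
\end{equation}
Thus $P_0$ is reached at critical coupling, $\beta=1$. It remains to find the largest $FQ_0$ at a given frequency.

\section{optimal cross section of cavity}
\label{shape}

For a disk of radius $j/\omega$ we have $F=F_0\equiv4/j^2$ and $\Gamma=\Gamma_0\equiv j/2$. We show that every solution of Eq.~(\ref{mode}) satisfies
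\begin{eqnarray}
\label{first}
&&\Gamma\le\Gamma_0,\\
\label{second}
&&\frac{F}{F_0}-1\le\frac35\Big(\frac{\Gamma_0}{\Gamma}-1\Big).
\end{eqnarray}
Equality in Eq.~(\ref{first}) holds only when every cell is a disk. Equality in Eq.~(\ref{second}) holds only when, in addition, all cells have the same amplitude.

Equation (\ref{first}) is not new in substance. It is the first variation of the Brunn--Minkowski inequality for the lowest eigenvalue, due to Brascamp and Lieb \cite{BL}. See Ref.~\cite{BFL} for this variation on convex sets, and Ref.~\cite{BCR} for a recent proof of the Brunn--Minkowski inequality without convexity. Our result is Eq.~(\ref{second}). For it we need the exact remainder in Eq.~(\ref{first}), so we derive both.

We compare $u$ at each point with $J_0$ at the radius where the logarithmic gradients agree. This matching is borrowed from proofs of the Brunn--Minkowski inequality \cite{colesanti}. We then construct vector fields whose divergences are quadratic forms in the deviations from the disk.

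\subsection{comparison with the disk}

We set $\omega=1$ and $k=J_1(j)\simeq0.5191$. For $0\le r<j$ we define
\begin{equation}
p=\frac{J_1}{J_0},\qquad
\Theta=J_1^2-J_0J_2=\frac{2}{r^2}\int_0^r\!r_1J_1(r_1)^2dr_1,\qquad
D=J_0^2+J_1^2-\frac{J_0J_1}{r}.
\end{equation}
A prime denotes $d/dr$. The relations $J_0'=-J_1$, $J_1'=J_0-J_1/r$ and $J_0+J_2=2J_1/r$ give
\begin{equation}
\label{bessel}
p'=1+p^2-\frac pr=\frac{D}{J_0^2},\qquad
\Theta=J_0^2\Big(1+p^2-\frac{2p}{r}\Big),\qquad
D'=-\frac{\Theta}{r},\qquad D(j)=k^2 .
\end{equation}
Hence $D\ge k^2$, and $p(r)$ increases from $0$ to $\infty$.

Let $w=-\ln u$, so that $\nabla^2w=1+|\nabla w|^2$. We define functions $r$ and $v$ on $\Omega$ by
\begin{equation}
p(r)=|\nabla w|,\qquad v=\frac{u}{J_0(r)} .
\end{equation}
Where $\nabla w\ne0$, we use the orthonormal frame $\vec e_1=\nabla w/p$ and $\vec e_2$. The Hessian of $w$ has trace $p'+p/r$, so its components in this frame can be written as
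\begin{equation}
w_{11}=p'-\xi,\qquad w_{22}=\frac pr+\xi,\qquad w_{12}=\eta .
\end{equation}
For the disk with $u=J_0$ we have $\xi=\eta=0$ and $v=1$.

\subsection{two divergence formulas}

The derivatives along $\vec e_1$ are $\partial_1u=-pu$ and $\partial_1r=w_{11}/p'=1-\xi/p'$. Also $\nabla\cdot\vec e_1=w_{22}/p=1/r+\xi/p$. For any function $f(r)$ and any integer $n$, it follows that
\begin{equation}
\label{A}
\nabla\cdot(u^nf\vec e_1)=u^n\Big[f'+\frac fr-npf+\xi\Big(\frac fp-\frac{f'}{p'}\Big)\Big].
\end{equation}

Next, let $N_{ab}=\delta_{ab}\nabla^2w-\partial_a\partial_bw$ be the cofactor matrix of the Hessian. It has zero divergence, and its product with the Hessian is the unit matrix times
\begin{equation}
\det(w_{ab})=\frac{pp'}{r}+\xi\Big(p'-\frac pr\Big)-\xi^2-\eta^2 .
\end{equation}
The gradient of $|\nabla w|$ is the Hessian applied to $\vec e_1$. Hence, for any function $\phi(r)$,
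\begin{equation}
\label{cof}
\nabla\cdot\Big(\frac{u^2\phi}{p^2}N\nabla w\Big)=u^2\Big[\frac{\phi'}{pp'}\det(w_{ab})-2\phi\,w_{22}\Big].
\end{equation}
We define
\begin{equation}
\label{X}
\vec X[\phi]=\frac{u^2\phi}{p^2}\Big(N-\frac pr\Big)\nabla w=\frac{u^2\phi}{p}\,(\xi\vec e_1-\eta\vec e_2).
\end{equation}
We subtract Eq.~(\ref{A}), with $n=2$ and $f=\phi/r$, from Eq.~(\ref{cof}). The terms free of $\xi$ and $\eta$ cancel, and we obtain
\begin{equation}
\label{B}
\nabla\cdot\vec X[\phi]=u^2\Big[\xi\,\mathcal L\phi-\frac{\phi'}{pp'}(\xi^2+\eta^2)\Big],
\end{equation}
where
\begin{equation}
\label{L}
\mathcal L\phi=\frac{\phi'}{p}-2\phi-\frac{\phi}{rp}-\frac{\phi}{r^2p'}
=\frac{r^2p'}{p}\Big(\frac{\phi}{r^2p'}\Big)' .
\end{equation}
The last form follows from $p''=2pp'-p'/r+p/r^2$.

\subsection{two vector fields}

The first field is
\begin{equation}
\vec W_0=u^2r(1+p^2)\,\vec e_1-\vec X[\phi_0],\qquad\phi_0=rp .
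\end{equation}
We use Eq.~(\ref{A}) with $f=r(1+p^2)=\phi_0'$. Equation (\ref{bessel}) gives $f'+f/r-2pf=2$ and
\begin{equation}
\frac fp-\frac{f'}{p'}=\frac{r(1+p^2)}{p}-2rp-\frac{1+p^2}{p'}=\mathcal L\phi_0 .
\end{equation}
The terms linear in $\xi$ cancel, so that
\begin{equation}
\label{div0}
\nabla\cdot\vec W_0-2u^2=\frac{r(J_0^2+J_1^2)}{pp'}\,v^2(\xi^2+\eta^2).
\end{equation}

The second field is
\begin{equation}
\vec W_1=(v^2-2v)\,r\,\vec e_1-\vec X[\phi_1],\qquad
\phi_1=r^2p'\Big(\frac1{k^2}-\frac1D\Big)=\frac{r^2(D-k^2)}{k^2J_0^2}.
\end{equation}
Equation (\ref{A}) with $f=r/J_0^n$ and $n=1,2$ gives
\begin{equation}
\nabla\cdot(vr\vec e_1)=v(2-b\xi),\qquad
\nabla\cdot(v^2r\vec e_1)=v^2(2-2b\xi-c\,\xi),
\end{equation}
where
\begin{equation}
b=\frac{2p-r}{pp'}=\frac{rJ_2}{J_0pp'},\qquad
c=\frac{rp}{p'}-b=\frac{r\Theta}{J_0^2pp'} .
\end{equation}
The last form of Eq.~(\ref{L}), together with $D'=-\Theta/r$, gives $J_0^2\mathcal L\phi_1=-c$. The term containing $c$ therefore cancels, and
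\begin{equation}
\label{div1}
\nabla\cdot\vec W_1+2=2(v-1)^2-2b(v-1)v\xi+\frac{J_0^2\phi_1'}{pp'}\,v^2(\xi^2+\eta^2).
\end{equation}
Here $k^2J_0^2\phi_1'=r[2(D-k^2)(1+rp)-\Theta]$.

Both fields are smooth throughout $\Omega$, even at the critical points of $u$. Indeed, $p(r)$ is odd and analytic with $p'(0)=1/2$, while $\phi_0$ and $\phi_1$ are even and vanish at $r=0$. Thus $r/p$, $J_0(r)$ and $\phi_i/p^2$ are smooth functions of $|\nabla w|^2$. So $r\vec e_1=(r/p)\nabla w$ and the first expression in Eq.~(\ref{X}) are smooth. Since $\nabla^2u\neq0$, the critical set has no interior, and pointwise inequalities extend to it by continuity.

We now integrate over $\{u>\epsilon\}$ and let $\epsilon\to0$. By Hopf's lemma, $q>0$ on $\partial\Omega$. Therefore $r\to j$, $v=q/J_1(r)\to q/k$, and $\vec e_1$ tends to the outward normal. The quantity $\xi/p=\nabla\cdot\vec e_1-1/r$ stays bounded. Moreover, $u^2\phi_0=ruq$ and $u^2\phi_1=v^2r^2(D-k^2)/k^2$ tend to zero. Hence $\vec X[\phi_0]$ and $\vec X[\phi_1]$ have no flux through the boundary, and
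\begin{eqnarray}
I_0&\equiv&\int(\nabla\cdot\vec W_0-2u^2)=j\oint q^2-2\int u^2,\\
I_1&\equiv&\int(\nabla\cdot\vec W_1+2)=\frac{j}{k^2}\oint q^2-\frac{2j}{k}\int u+2|\Omega| .
\end{eqnarray}

\subsection{derivation of the inequalities}

Equation (\ref{div0}) shows that $I_0\ge0$, which is Eq.~(\ref{first}).

By Eqs.~(\ref{div0}) and (\ref{div1}), the integrand of $I_1-2I_0/(5k^2)$ is
\begin{equation}
\label{form}
2(v-1)^2-2b(v-1)v\xi+\frac{r\Lambda}{k^2pp'}\,v^2(\xi^2+\eta^2),
\end{equation}
where
\begin{equation}
\Lambda=2(D-k^2)(1+rp)-\Theta-\frac25(J_0^2+J_1^2).
\end{equation}
This is a quadratic form in $v-1$, $v\xi$ and $v\eta$. It is positive definite if $b^2<2r\Lambda/(k^2pp')$, that is, if
\begin{equation}
\label{lemma}
\Lambda>\frac{k^2}{D}\,\frac{rJ_0J_2^2}{2J_1}\qquad\text{for }0<r<j .
\end{equation}
This condition does not involve $\Omega$. We prove it in Sec.~\ref{besselsec}.

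Thus $I_1\ge2I_0/(5k^2)$ for every normalization of $u$. Replacing $u$ by $k\lambda u$, we have for all $\lambda>0$
\begin{equation}
\lambda^2\Big(\frac{3j}{5}\oint q^2+\frac45\int u^2\Big)-2j\lambda\int u+2|\Omega|\ge0 .
\end{equation}
Taking the minimum over $\lambda$ gives
\begin{equation}
j^2\Big(\int u\Big)^2\le|\Omega|\Big(\frac{6j}{5}\oint q^2+\frac85\int u^2\Big).
\end{equation}
Dividing by $4|\Omega|\int u^2$, we obtain Eq.~(\ref{second}).

Equality in either inequality forces $\xi=\eta=0$. The Jacobian matrix of the field $r\vec e_1$ has diagonal entries $1-\xi/p'$ and $1+r\xi/p$, and off-diagonal entries $\eta/p'$ and $r\eta/p$. It is then the unit matrix, so $r\vec e_1=\vec x-\vec x_0$ in each cell. Since $r=j$ on the boundary, the cell is a disk of radius $j$. Equality in Eq.~(\ref{second}) also forces $v=1$ for the minimizing $\lambda$, so all cells have the same amplitude. Conversely, such disks give $F=F_0$ and $\Gamma=\Gamma_0$.

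\section{estimate of Bessel functions}
\label{besselsec}

We prove Eq.~(\ref{lemma}). First we show that
\begin{equation}
\label{theta}
\frac{rJ_1}{5}\le\Theta\le\frac{rJ_1}{4}\qquad\text{for }0\le r\le j .
\end{equation}
Put $s=r^2/4$, so that $s<3/2$. The standard series for $J_1$ and $J_1^2$ \cite{watson} give
\begin{eqnarray}
rJ_1&=&\sum_{n\ge0}\frac{2(-1)^ns^{n+1}}{n!\,(n+1)!}
=2s-s^2+\frac{s^3}{6}-\frac{s^4}{72}+\frac{s^5}{1440}-\cdots,\\
\Theta&=&\sum_{n\ge0}\frac{(-1)^n(2n+2)!\,s^{n+1}}{n!\,[(n+1)!]^2\,(n+2)!\,(n+2)}
=\frac s2-\frac{s^2}{3}+\frac{5s^3}{48}-\frac{7s^4}{360}+\frac{7s^5}{2880}-\frac{11s^6}{50400}+\cdots .
\end{eqnarray}
In both series, the ratio of successive coefficients is at most $2/3$ in magnitude. The terms therefore decrease, and the partial sums are alternately upper and lower bounds. This yields
\begin{eqnarray}
5\Theta-rJ_1&\ge&s\Big(\frac12-\frac{2s}{3}+\frac{17s^2}{48}-\frac{s^3}{12}\Big)+11s^5\Big(\frac1{960}-\frac{s}{10080}\Big),\\
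rJ_1-4\Theta&\ge&s^2\Big(\frac13-\frac s4+\frac{23s^2}{360}-\frac{7s^3}{720}\Big).
\end{eqnarray}
Both cubic polynomials are decreasing, because their derivatives have no real zero. At $s=3/2$ they equal $1/64$ and $133/1920$. Hence both right-hand sides are nonnegative, which proves Eq.~(\ref{theta}).

The lower bound in Eq.~(\ref{theta}) gives $D-k^2=\int_r^j\Theta\,dr_1/r_1\ge J_0/5$. Using also the upper bound, we find
\begin{equation}
\Lambda\ge\frac25(J_0+rJ_1)-\frac{rJ_1}{4}-\frac25(J_0^2+J_1^2)
=\frac25J_0(1-J_0)-\frac25J_1^2+\frac{3}{20}\,rJ_1 .
\end{equation}
The function $J_1/r$ decreases, since its derivative is $-J_2/r$. Thus $1-J_0=\int_0^rJ_1\,dr_1\ge rJ_1/2$. We also have $J_1^2=rJ_1(J_0+J_2)/2$. Therefore
\begin{equation}
\label{lower}
\Lambda\ge rJ_1\Big(\frac{3}{20}-\frac{J_2}{5}\Big)>\frac{rJ_1}{16}.
\end{equation}
The last step holds because $J_2$ increases up to its first maximum at $r\simeq3.05$, so that $J_2\le J_2(j)=2k/j<0.432<7/16$.

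On the other hand, $4J_0J_2\le(J_0+J_2)^2$ and $J_2\le r^2/8$ \cite{watson}. These give
\begin{equation}
\label{upper}
\frac{rJ_0J_2^2}{2J_1}=rJ_1\,\frac{2J_0J_2^2}{r^2(J_0+J_2)^2}\le rJ_1\,\frac{J_2}{2r^2}\le\frac{rJ_1}{16}.
\end{equation}
Since $k^2\le D$, Eqs.~(\ref{lower}) and (\ref{upper}) imply Eq.~(\ref{lemma}). This completes the proof of Eq.~(\ref{second}).

\section{maximal absorption in quantum Hall state}
\label{absorption}

We now derive Eq.~(\ref{main}). Let $Q_{\rm tube}=\Gamma_0L/[R_s(L+R)]$ be the quality factor of a circular tube of radius $R=j/m_a$. For a cavity with the same length and frequency, Eq.~(\ref{P0}) gives
\begin{equation}
\frac{Q_{\rm tube}}{Q_0}=1+\frac{L}{L+R}\Big(\frac{\Gamma_0}{\Gamma}-1\Big)
\ge1+\frac35\Big(\frac{\Gamma_0}{\Gamma}-1\Big)\ge\frac{F}{F_0}.
\end{equation}
The first inequality uses $L\ge3R/2$ and Eq.~(\ref{first}). The second is Eq.~(\ref{second}). Hence $FQ_0\le F_0Q_{\rm tube}$, and Eq.~(\ref{P0}) turns this into Eq.~(\ref{main}). Equality requires circular tubes excited with equal amplitude and phase, at resonance and at critical coupling.

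Some condition on $L$ is necessary. When $L\ll R$ the end plates dominate the loss, and a slab wins through its larger form factor.

Table \ref{tab} compares several cross sections. Equation (\ref{first}) and $F\le1$ alone would have left room for a gain of $45\%$ in power over the tube. Equation (\ref{second}) removes this room completely. The bound also holds if $V$ is replaced by the larger volume of the magnet bore. Thin-walled, close-packed tubes fill a fraction $\pi/\sqrt{12}\simeq0.91$ of a wide bore, so they reach $91\%$ of that version of the bound.

\begin{table}[htp]
\caption{For long cavities of given volume and frequency, the power is proportional to $F\Gamma$ and the scan rate to $F^2\Gamma$.}
\label{tab}
\begin{tabular}{lcccc}
\hline\hline
 & $F$ & $\Gamma$ & $F\Gamma$ & $F^2\Gamma$\\
\hline
parallel slabs & $8/\pi^2$ & $\pi/4$ & 0.637 & 0.516\\
square tubes & $64/\pi^4$ & $\pi/\sqrt8$ & 0.730 & 0.479\\
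circular tubes & $4/j^2$ & $j/2$ & 0.832 & 0.575\\
\hline
bound from Eq.~(\ref{first}) and $F\le1$ & & & 1.202 & 1.202\\
bound including Eq.~(\ref{second}) & & & 0.832 & 0.690\\
\hline\hline
\end{tabular}
\end{table}

To reach $P_{\max}$, the sample must have $\beta=1$. A bare layer needs a large area for this. In Ref.~\cite{iwa26}, a sample with $S=10\,\mathrm{cm}^2$ has only $\beta\simeq0.09$. A large area brings a large heat capacity, which spoils the thermal signal.

We avoid this as in antenna-coupled bolometers \cite{richards}. The electron layer is a Corbino ring with radii $a_1<a_2$. It lies parallel to an end plate, so no tilt is needed. It is connected between the plate and a probe on the axis of a tube. Quantum Hall rings have been operated as terminations of coaxial lines at GHz frequencies \cite{hohls}. The electric field in the ring is radial, so the Hall current circulates without doing work. The radial admittance is
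\begin{equation}
Y=\frac{2\pi\sigma_{xx}}{\ln(a_2/a_1)},
\end{equation}
which does not depend on the overall size of the ring.

Let $\mathcal E_0$ be the field on the axis, and write the voltage across the ring as $\ell\,\mathcal E_0$. The effective length $\ell$ is set by the probe and its reactive coupling elements, whose losses we neglect. The ring absorbs $\frac12\mathrm{Re}Y\,\ell^2\mathcal E_0^2$. The walls absorb $\frac12R_sk^2\mathcal E_0^2A(1+R/L)$, where $A=2V/R$ is the side area of all tubes. We suppose that the tubes are weakly coupled, so that they oscillate as one mode. Critical coupling then occurs at
\begin{equation}
\label{probe}
\ell=k\sqrt{\frac{R_sA(1+R/L)}{\mathrm{Re}\,Y}} .
\end{equation}
The absorbed power is then $P_{\max}$, independently of the area $S$. In Ref.~\cite{iwa25}, by contrast, the power and the heat capacity are both proportional to $S$, so nothing is gained by reducing the area.

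As an example we take $m_a=10^{-5}$\,eV and seven tubes with $R=4.75$\,cm and $L=81$\,cm. They have $V=40$ liters and fit in a bore of about $30$\,cm. For cold copper, $R_s$ is limited by the anomalous skin effect \cite{reuter}. In SI units, $R_s=(\sqrt3\,\rho_{\rm Cu}l_e\,\mu_0^2\omega^2/16\pi)^{1/3}$, where the product of resistivity and mean free path is $\rho_{\rm Cu}l_e\simeq6.6\times10^{-16}\,\Omega\,\mathrm{m}^2$. This gives $R_s\simeq2.0\,\mathrm{m}\Omega$, which is $7.5$ times the value used in Ref.~\cite{iwa25}. With $B_t=15$\,T and $\rho_d=0.3\,\mathrm{GeV\,cm^{-3}}$, we find
\begin{equation}
Q_0\simeq2.1\times10^5,\qquad
P_{\max}\simeq9.3\times10^{-23}\,\mathrm{W}\,\Big(\frac{g_{a\gamma\gamma}}{10^{-15}\,\mathrm{GeV}^{-1}}\Big)^2 .
\end{equation}
By Eq.~(\ref{lorentz}), an axion line with relative rms width $10^{-6}$ lowers this power by less than $5\%$. At a plateau transition we take $\mathrm{Re}\,\sigma_{xx}\simeq0.2e^2/h$, as in Ref.~\cite{iwa26}. With $a_2=2a_1$, Eq.~(\ref{probe}) gives $\ell\simeq1.0$\,cm, which is less than a tenth of the wavelength.

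\section{temperature increase of sample}
\label{temperature}

Let $C$ be the heat capacity of the sample, and $G$ its total thermal conductance to the surroundings at temperature $T$. For $\Delta T\ll T$, the equation $C\,d\Delta T/dt=-G\Delta T+P$ and Eq.~(\ref{main}) give
\begin{equation}
\label{DT}
\Delta T(t)\le\frac{P_{\max}}{G}\big(1-e^{-t/\tau}\big),\qquad\tau=\frac CG .
\end{equation}
The arrangement of Sec.~\ref{absorption} attains equality.

For the numerical estimate we adopt the thermal parameters of Ref.~\cite{iwa25}. They are $T=20$\,mK and $G=10^{-18}$\,W/K. For a GaAs film of thickness $1\,\mu$m, the heat capacity per $0.01\,\mathrm{cm}^2$ is $0.88\times10^6$ from phonons and at most $3.4\times10^6$ from electrons. A ring with $a_2=18\,\mu$m occupies $S\simeq10^{-5}\,\mathrm{cm}^2$. It has $C\lesssim6\times10^{-20}$\,J/K and $\tau\lesssim0.06$\,s. The stationary value is therefore reached well within one second:
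\begin{equation}
\label{result}
\Delta T\simeq0.093\,\mathrm{mK}\,
\Big(\frac{g_{a\gamma\gamma}}{10^{-15}\,\mathrm{GeV}^{-1}}\Big)^2
\Big(\frac{10^{-18}\,\mathrm{W/K}}{G}\Big)
\Big(\frac{B_t}{15\,\mathrm{T}}\Big)^2
\Big(\frac{V}{40\,\mathrm{liters}}\Big).
\end{equation}
This is $1.3$\,mK for the KSVZ axion ($|g_{a\gamma\gamma}|\simeq3.7\times10^{-15}\,\mathrm{GeV}^{-1}$) and $0.19$\,mK for the DFSZ axion ($1.44\times10^{-15}\,\mathrm{GeV}^{-1}$).

For $g_{a\gamma\gamma}=10^{-15}\,\mathrm{GeV}^{-1}$, Ref.~\cite{iwa25} obtains $0.048$\,mK after one second. With $R_s=2.0\,\mathrm{m}\Omega$, its formula (\ref{old}) gives instead $8.5\times10^{-4}$\,mK. At equal field, wall material and observation time, Eq.~(\ref{result}) is thus larger by a factor of about $100$. At a fixed thermometer resolution, this corresponds to a factor of $10$ in $g_{a\gamma\gamma}$. Most of this gain comes from matching a small sample to the cavity. Equation (\ref{main}) shows that no further power can be gained from the absorber or the cross section.

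The value of $G$ is an assumption, and we have not shown that it can be realized. It must include the supports, the thermometer, the nuclear spins and the radiation through the probe. For example, one critically coupled mode contributes $(m_a/2Q_0)\,x^2e^x/(e^x-1)^2\simeq5\times10^{-20}$\,W/K, with $x=m_a/T$. This follows by integrating the transmission $P/P_0$ of Eq.~(\ref{lorentz}) against the temperature derivative of the Planck spectrum. The coupling to the other cavity modes should therefore be kept weak.

Finally, we consider the scan. Heat exchange with the surroundings makes the power averaged over a time $t\gg\tau$ fluctuate with variance $2T^2G/t$ \cite{mather}. The standard deviation is $1.05\times10^{-22}$\,W for $t=1$\,s. When this noise dominates, the signal-to-noise ratio in a slow sweep is given by $\mathrm{SNR}^2=\int P^2dt/(2T^2G)$. Integrating the square of Eq.~(\ref{lorentz}), we obtain
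\begin{equation}
\label{scan}
\frac{1}{m_a}\frac{dm_a}{dt}=\frac{4\pi\beta^2}{(1+\beta)^3}\,\frac{P_0^2}{2T^2G\,Q_0\,\mathrm{SNR}^2}.
\end{equation}
It is largest at $\beta=2$. In our example, it is $1.2\times10^{-6}$ per second for the DFSZ axion with $\mathrm{SNR}=5$. At this rate a $20\%$ range of masses takes about $50$ hours, not counting the time and the losses associated with tuning.

For $L\gg R$, Eq.~(\ref{scan}) depends on the cross section through $F^2\Gamma$. This is also the usual figure of merit of a haloscope read out by an amplifier \cite{jeong}. Put $y=F/F_0$, so that $y\le j^2/4$. If $y\le1$, Eq.~(\ref{first}) gives $F^2\Gamma\le F_0^2\Gamma_0$. If $y>1$, Eq.~(\ref{second}) gives $\Gamma/\Gamma_0\le3/(5y-2)$. The function $3y^2/(5y-2)$ increases for $y\ge1$, so in both cases
\begin{equation}
\label{scanbound}
\frac{F^2\Gamma}{F_0^2\Gamma_0}\le\frac{3(j^2/4)^2}{5j^2/4-2}<\frac65 .
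\end{equation}
No arrangement of rods, partitions or wires, operated in its fundamental mode, scans more than $20\%$ faster than circular tubes of the same volume. We do not know whether the factor $6/5$ can be replaced by $1$.

\section{conclusion}

We have found the maximal axion power, Eq.~(\ref{main}), that a passive absorber can draw from the fundamental TM mode of a metallic cavity with arbitrary cross section. The maximum is attained only by circular tubes. It rests on the inequality (\ref{second}), which holds for any number of holes and cells. The bound applies equally to a quantum Hall thermometer, a Hall current meter, an amplifier and a photon counter. The same inequality fixes the best scan rate of long cavities to within $20\%$.

A Corbino ring coupled through a probe can absorb the maximal power with a very small heat capacity. Under the thermal assumptions of Ref.~\cite{iwa25}, and with the surface resistance of real copper, the DFSZ axion of mass $10^{-5}$\,eV raises its temperature by about $0.2$\,mK. This figure is a projection which depends on the assumed thermal conductance. The bounds (\ref{main}) and (\ref{scanbound}) do not depend on it.

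For metallic cavities which vary along the field, or which use modes with nodal lines, we have proved only the weaker bound (\ref{area}). Cavities loaded with dielectrics are outside our analysis. At given field, volume and wall material, a long passive cavity can exceed $P_{\max}$ only by leaving the class considered here.

\begin{thebibliography}{99}
\bibitem{axion} R. D. Peccei and H. R. Quinn, Phys. Rev. Lett. {\bf 38}, 1440 (1977); S. Weinberg, Phys. Rev. Lett. {\bf 40}, 223 (1978); F. Wilczek, Phys. Rev. Lett. {\bf 40}, 279 (1978).
\bibitem{sikivie} P. Sikivie, Phys. Rev. Lett. {\bf 51}, 1415 (1983).
\bibitem{iwa25} A. Iwazaki, ``Detection of Dark Matter Axions via the Quantum Hall Effect in a Resonant Cavity,'' arXiv:2508.01123.
\bibitem{iwa26} A. Iwazaki, ``Power of Axion Microwave Absorbed by Quantum Hall State in Haloscope,'' arXiv:2607.19888.
\bibitem{lasenby} R. Lasenby, ``Parametrics of electromagnetic searches for axion dark matter,'' arXiv:1912.11467.
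\bibitem{chaudhuri21} S. Chaudhuri, ``Impedance Matching to Axion Dark Matter: Considerations of the Photon-Electron Interaction,'' arXiv:2105.02005.
\bibitem{chaudhuri19} S. Chaudhuri, K. D. Irwin, P. W. Graham and J. Mardon, arXiv:1803.01627; arXiv:1904.05806.
\bibitem{jeong} J. Jeong, S. Youn, S. Ahn, J. E. Kim and Y. K. Semertzidis, Phys. Lett. B {\bf 777}, 412 (2018); J. Jeong {\it et al.}, arXiv:2108.00608.
\bibitem{lawson} M. Lawson, A. J. Millar, M. Pancaldi, E. Vitagliano and F. Wilczek, Phys. Rev. Lett. {\bf 123}, 141802 (2019).
\bibitem{garcia} J. M. Garc\'ia-Barcel\'o, J. R. Navarro-Madrid and A. D\'iaz-Morcillo, arXiv:2605.08932.
\bibitem{admx} T. A. Dyson {\it et al.} (ADMX Collaboration), arXiv:2611.28500.
\bibitem{miller} O. D. Miller {\it et al.}, Opt. Express {\bf 24}, 3329 (2016).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{BFL} D. Bucur, I. Fragal\`a and J. Lamboley, ESAIM Control Optim. Calc. Var. {\bf 18}, 693 (2012).
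\bibitem{BCR} P. Bryan, J. Clutterbuck and C. Rankin, arXiv:2605.01334.
\bibitem{colesanti} A. Colesanti, Adv. Math. {\bf 194}, 105 (2005).
\bibitem{watson} G. N. Watson, {\it A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944).
\bibitem{richards} P. L. Richards, J. Appl. Phys. {\bf 76}, 1 (1994).
\bibitem{hohls} F. Hohls, U. Zeitler and R. J. Haug, Phys. Rev. Lett. {\bf 86}, 5124 (2001).
\bibitem{reuter} G. E. H. Reuter and E. H. Sondheimer, Proc. R. Soc. Lond. A {\bf 195}, 336 (1948).
\bibitem{mather} J. C. Mather, Appl. Opt. {\bf 21}, 1125 (1982).
\end{thebibliography}

\end{document}
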